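\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{exa}[teor]{Example}
\newtheorem{rem}[teor]{Remark}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:\enspace}}{\hfill$\Box$\par\medskip}
\newcommand{\bF}{{\bf F}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\Gh}{\hat{G}}
\newcommand{\Hh}{\hat{H}}
\newcommand{\E}{{\rm E}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The erasure capacity of abelian codes and an uncertainty principle for random supports over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group, and let $\cN$ be any set of characters of $G$ with values in a field of characteristic not dividing $|G|$. We determine, up to $o(|G|)$, the rank of the submatrix of the character table with rows $\cN$ and a random set of columns: it is an explicit minimum over the subgroups of bounded order. There are two applications. First, we obtain a necessary and sufficient condition, in terms of their zeros, for abelian codes to achieve capacity on the erasure channel. Second, we show that Tao's uncertainty principle holds asymptotically for random supports, in every such group and field. If $S\subseteq G$ and $\cN\subseteq\Gh$ are random sets whose densities add up to at most $1-\ep$, then with high probability no nonzero function $f$ has $\supp(f)\subseteq S$ and $\supp(\hat f)\subseteq\cN$.
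\end{abstract}

\section{Introduction}

Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{kkm} proved that linear codes with doubly transitive automorphism groups achieve capacity on the erasure channel. Their method was extended to cyclic codes on whose coordinates the Frobenius map has long orbits \cite{kcp}, and to Berman codes \cite{nk}. These are sufficient conditions, and they rely on many automorphisms that fix a coordinate. A general abelian code, that is, an ideal in the group algebra of a finite abelian group $G$, comes only with the translations. Which abelian codes achieve capacity?

For the minimum distance, the shift bound of Van Lint and Wilson \cite{lw}, extended to abelian codes by Feng, Hollmann and Xiang \cite{fhx}, gives an estimate from the zeros of the code alone. We show that for random erasures the zeros give an asymptotically exact answer. Section~\ref{pre} fixes notation. In Section~\ref{loc} we prove that, over any field, an abelian code falls short of an MDS code on random erasures only to the extent that a large subcode satisfies parity checks of bounded weight. The proof uses no automorphisms other than translations. In Section~\ref{for} we deduce a formula for the code spanned by a set of characters $\cN$. If each position is kept with probability $u$, then the rank of the code on the kept positions, divided by $|G|$, is within $\ep$ of
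\[
\min_{H,T}\left(\frac{|\{\chi\in\cN \mid \chi|_H\notin T\}|}{|G|}+r_T(u)\right).
\]
Here $H$ runs over the subgroups of order at most $L(\ep)$, the set $T$ runs over the subsets of $\Hh$, and $r_T(u)$ is the expected normalized rank for the short code on $H$ spanned by $T$. This characterizes the abelian codes that achieve capacity. Section~\ref{ex} contains examples.

The same formula is an uncertainty principle. The Donoho-Stark inequality $|\supp(f)||\supp(\hat f)|\geq|G|$ holds over every field with a Fourier transform \cite{ds,fhx}. Tao's much stronger inequality $|\supp(f)|+|\supp(\hat f)|>|G|$ holds for complex functions on groups of prime order \cite{tao}, but it fails for composite orders and in positive characteristic. In Section~\ref{unc} we recover it, up to $o(|G|)$, for random supports in all groups and over all these fields. For prime order one of the two sets may be arbitrary, apart from a small random deletion.

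\section{\label{pre}Preliminaries}

Throughout, $(G,+)$ is a finite abelian group of order $n$ and $\bF$ is a field. For $S\subseteq G$, we write $\bF^S$ for the space of functions $G\rightarrow\bF$ supported in $S$, and $e_x$ for the indicator function of $x$. An {\em abelian code}, or {\em ideal}, is a translation-invariant subspace of $\bF^G$. Duals are taken with respect to the form $\sum_x f(x)g(x)$. An ideal is {\em $L$-local\/} if it is spanned by the translates of some functions that are all supported in one set of size at most $L$. The sum of an $L$-local and an $L'$-local ideal is $(L+L')$-local. A quantity is {\em bounded\/} in terms of certain parameters if it has an upper bound depending on these only, and not on $G$, $\bF$ or the code.

A {\em $u$-random\/} subset $Z_u$ of a finite set contains each element independently with probability $u$. For any real function $\phi$ of subsets, the Margulis-Russo formula states that
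\begin{equation}\label{russo}
\frac{d}{du}\E\,\phi(Z_u)=\sum_y\E\,[\phi(Z_u\cup\{y\})-\phi(Z_u\setminus\{y\})].
\end{equation}
In particular, for a subspace $X\subseteq\bF^K$ we have
\begin{equation}\label{der}
\frac{d}{du}\E\dim(X+\bF^{Z_u\cap K})=\sum_{x\in K}\Pr\left(e_x\notin X+\bF^{(Z_u\cap K)\setminus\{x\}}\right),
\end{equation}
and the right-hand side is nonincreasing in $u$ and in $X$. For an ideal $D$, put
\[
\rho_D(u)=\frac1n\E\dim(D+\bF^{Z_u}),\qquad q_D(u)=\Pr\left(e_0\notin D+\bF^{Z_u\setminus\{0\}}\right).
\]
By (\ref{der}) and translation invariance, $\rho_D'=q_D$.

Now let $C$ be an abelian code and $D=C^\perp$. The restriction $C|_Z$ has dimension $\dim(D+\bF^Z)-\dim D$. Hence
\begin{equation}\label{area}
r_C(u):=\frac1n\E\dim C|_{Z_u}=\rho_D(u)-\rho_D(0)=\int_0^u q_D(t)\,dt .
\end{equation}
This is the area theorem, as used in \cite{kkm}. Indeed, $q_D(u)$ is the probability that a symbol cannot be recovered from the others when each is erased with probability $1-u$. A sequence of codes $C_i$, with lengths tending to infinity and rates tending to $R\in(0,1)$, {\em achieves capacity\/} if this probability tends to $0$ for every $u>R$. By (\ref{area}) and the monotonicity of $q_D$, this happens if and only if $r_{C_i}(R)\rightarrow R$.

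We use two known theorems. The {\em total influence\/} at density $u$ of a Boolean function $\phi$ is $\sum_y\Pr(\phi(Z_u\cup\{y\})\neq\phi(Z_u\setminus\{y\}))$.

\begin{teor}[Friedgut \cite{fri}; see {\cite[Section 10.3]{od}}]\label{junta}
Let $\alpha,\beta>0$ and $\alpha\leq u\leq1-\alpha$. If a Boolean function $\phi$ has total influence at most $B$ at density $u$, then there are a set $J$, of size bounded in terms of $\alpha,\beta,B$, and a Boolean function $g$ such that $\Pr(\phi(Z_u)\neq g(Z_u\cap J))\leq\beta$.
\end{teor}

A subset $A$ of a group is {\em $k$-stable\/} if there are no elements $a_1,\ldots,a_k,b_1,\ldots,b_k$ such that $a_ib_j\in A$ exactly when $i\leq j$.

\begin{teor}[Conant, Pillay and Terry \cite{cpt}]\label{stable}
Let $\ep>0$, and let $A$ be a $k$-stable subset of a finite group $\Gamma$. Then $A$ differs in at most $\ep|\Gamma|$ elements from a union of cosets of a normal subgroup whose index is bounded in terms of $k$ and $\ep$.
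\end{teor}

\section{\label{loc}Local parity checks for abelian codes}

In this section the field is arbitrary, and its characteristic may divide $n$. Our aim is to show that whatever can be decoded from a random set of positions is explained by a fixed local ideal. We first extend Friedgut's theorem to functions whose values are subspaces. Over a large field such a function can have many values, and monotonicity is what keeps them under control.

\begin{lem}\label{sub}
Let $A$ be an increasing map from the subsets of a finite set to the subspaces of a $k$-dimensional vector space, $k\geq1$. Let $I\subseteq[\eta,1-\eta]$ be an interval of length $\eta>0$. Then there are $s\in I$, a set $J$ of size bounded in terms of $k$ and $\eta$, and a map $A_0$ such that
\[\Pr(A(Z_s)\neq A_0(Z_s\cap J))\leq\eta .\]
\end{lem}

\begin{pf}
Put $d(Z)=\dim A(Z)$ and $e(t)=\E\,d(Z_t)$. Let $b=\lceil4k/\eta\rceil$ and $m=\lceil3b/\eta\rceil$. Divide $I$ into $3b$ equal parts, grouped into $b$ consecutive triples. Over one of the triples, $e$ increases by at most $\eta/4$. By the mean value theorem, we can choose $s$ in its first part and $s^+$ in its last part such that $e'(s)$ and $e'(s^+)$ are at most $3bk/\eta$. Note that $s^+\geq s+1/m$.

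By (\ref{russo}), each of the $k$ events $d\geq j$ has total influence at most $3bk/\eta$ at both densities. Put $\beta=\eta/(4m+8)$, and couple an $s$-random set $Z$ and an $s^+$-random set $Z^+$ coordinatewise, so that $Z\subseteq Z^+$. Theorem~\ref{junta} gives a bounded set $J$ and functions $g,g^+$ with
\[\Pr(d(Z)\neq g(Z\cap J))\leq\beta,\qquad\Pr(d(Z^+)\neq g^+(Z^+\cap J))\leq\beta.\]
Since $\Pr(d(Z)\neq d(Z^+))\leq\eta/4$, we have $g(Z\cap J)=g^+(Z^+\cap J)$ except with probability $\eta/4+2\beta$.

Obtain $Z'$ from $Z$ by resampling all elements outside $J$. Give these elements independent uniform labels in $\{1,\ldots,m\}$. For $0\leq i\leq m$, let $Z^{(i)}$ agree with $Z'$ on the elements with label at most $i$, and with $Z$ elsewhere. Each $Z^{(i)}$ is $s$-random. Outside $J$, the union $Z^{(i-1)}\cup Z^{(i)}$ is random with density $s+s(1-s)/m\leq s^+$. So we can enlarge this union to an $s^+$-random set $Y^{(i)}$ with $Y^{(i)}\cap J=Z^+\cap J$.

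Except with probability $\eta/4+(2m+3)\beta\leq\eta$, the function $d$ has the same value on all $Z^{(i)}$ and all $Y^{(i)}$. In that case monotonicity gives $A(Z^{(i-1)})=A(Y^{(i)})=A(Z^{(i)})$ for all $i$, and hence $A(Z)=A(Z')$. To define $A_0$, fix a suitable value of $Z'\setminus J$.
\end{pf}

Next we find a window $K$ such that the checks on $K$ obtained from one random exterior are nearly all available from an independent sample. This is the only step that needs commutativity. As in the Burton-Keane argument from percolation theory \cite{bk}, the point is that a window can have a small boundary.

\begin{lem}\label{win}
Let $0<\eta,\delta<1/4$ and $\delta\leq t\leq1-2\delta$, and let $D$ be an ideal. There are $s\in[t,t+\delta]$ and a nonempty set $K\subseteq G$, of size bounded in terms of $\eta$ and $\delta$, with the following property. If $Z\subseteq G$ and $Y\subseteq G\setminus K$ are independent and $s$-random, and $X=(D+\bF^Y)\cap\bF^K$, then
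\[\E\,[\dim(D+\bF^Z+X)-\dim(D+\bF^Z)]\leq4\eta|K|.\]
\end{lem}

\begin{pf}
For nonempty $K$, write $A_K(Z)=(D+\bF^Z)\cap\bF^K$ and $a(K,s)=\E\dim A_K(Z_s)/|K|$. The latter lies in $[0,1]$ and is nondecreasing in $s$.

Start with $K_0=\{0\}$ and $s_0=t$. Given $K_i$ and $s_i$, apply Lemma~\ref{sub} to $A_{K_i}$ and the interval $[s_i,s_i+\eta\delta/2]$. We obtain a density $s_{i+1}$ and a bounded set $J$, which we enlarge so that it contains $K_i$. Since $G$ is abelian, the $m$-fold sumset of $J$ has at most $(m+1)^{|J|}$ elements. Hence for some bounded $m$ this sumset $P$ satisfies $|P+J|\leq(1+\eta)|P|$. Put $K_{i+1}=P+J$, and stop if
\begin{equation}\label{stop}
a(K_{i+1},s_{i+1})\leq a(K_i,s_{i+1})+\eta .
\end{equation}
Otherwise $a(K_{i+1},s_{i+1})>a(K_i,s_i)+\eta$. So we stop after at most $1/\eta+1$ steps, all densities stay in $[t,t+\delta]$, and all sets are bounded.

At the last step, put $K=K_{i+1}$, $s=s_{i+1}$ and $a=a(K_i,s)$. Let $Z'=(Z\cap K)\cup Y$, which is again $s$-random. Call $g\in P$ {\em good\/} if $A_{K_i+g}(Z)=A_{K_i+g}(Z')$. The sets $Z$ and $Z'$ agree on $J+g$. So by translation invariance and the choice of $J$, each $g$ is good with probability at least $1-2\eta$. Let $U$ be the sum of the spaces $A_{K_i+g}(Z)$ over all good $g$. Then $U\subseteq A_K(Z)\cap A_K(Z')$.

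Fix a linear order on $G$. The nonzero vectors of a $d$-dimensional subspace have exactly $d$ different leading positions, and each position lies in at most $|K_i|$ of the sets $K_i+g$. Therefore
\[\dim U\geq\frac1{|K_i|}\sum_{g\ {\rm good}}\dim A_{K_i+g}(Z).\]
It follows that $\E\dim U\geq(a-2\eta)|P|$, and so $\E\dim U\geq(a-3\eta)|K|$. By (\ref{stop}), the expected codimension of $U$ in $A_K(Z')$ is at most $4\eta|K|$. Since $X\subseteq A_K(Z')$ and $U\subseteq D+\bF^Z$, the lemma follows.
\end{pf}

We now replace the random space $X$ by a fixed one, all of whose translates can be added at little cost. We do this by the standard device of minimizing a submodular function.

\begin{lem}\label{one}
Let $0<\delta,\lambda<1/4$ and $\delta\leq t\leq1-2\delta$, and let $D$ be an ideal. There is an $L$-local ideal $M$, with $L$ bounded in terms of $\delta$ and $\lambda$, such that
\[\rho_{D+M}(u)\leq\rho_D(u)+\lambda\quad\mbox{for all }u\geq t+\delta,\qquad\mbox{and}\qquad q_M(t+2\delta)\leq q_D(t)+\delta .\]
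\end{lem}

\begin{pf}
Take $s$, $K$ and the random space $X$ from Lemma~\ref{win}, with $\eta=\lambda\delta^2/4$. For a subspace $U\subseteq\bF^G$, define its cost
\[c(U)=\E\,[\dim(D+\bF^{Z_s}+U)-\dim(D+\bF^{Z_s})].\]
The function $c$ is translation-invariant, takes finitely many values, and satisfies $c(U+U')+c(U\cap U')\leq c(U)+c(U')$. Choose $W\subseteq\bF^K$ minimizing $c(W)-\lambda\dim W$, and let $M$ be the sum of all translates of $W$.

For any subspace $U$, comparing $W$ with $U\cap W$ gives
\[c(U+W)-c(U)\leq c(W)-c(U\cap W)\leq\lambda\,(\dim(U+W)-\dim U).\]
The same inequality holds for each translate of $W$. Adding the translates one at a time, we get $c(M)\leq\lambda\dim M\leq\lambda n$. The cost can only decrease when $s$ is increased, so the first claim follows.

Comparing $W$ with $W+X$ shows that $\Delta:=\dim(W+X)-\dim W$ is at most $c(X)/\lambda$. Hence $\E\,\Delta\leq4\eta|K|/\lambda=\delta^2|K|$. For $U\subseteq\bF^K$, put $\phi_U(v)=\E\dim(U+\bF^{Z_v\cap K})$. For each fixed value of $X$, the monotonicity in (\ref{der}) gives
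\[
\delta\phi_W'(s+\delta)\leq\phi_W(s+\delta)-\phi_W(s)\leq\phi_{W+X}(s+\delta)-\phi_{W+X}(s)+\Delta\leq\delta\phi_X'(s)+\Delta .
\]
For $x\in K$ and $Q\subseteq K$, we have $e_x\in X+\bF^Q$ if and only if $e_x\in D+\bF^{Y\cup Q}$. So the average of $\phi_X'(s)$ over $Y$ is $|K|q_D(s)$. Also $\phi_W'(s+\delta)\geq|K|q_M(s+\delta)$, because $W\subseteq M$. We conclude that $q_M(s+\delta)\leq q_D(s)+\delta$. As $t\leq s\leq t+\delta$, this proves the second claim.
\end{pf}

\begin{lem}\label{int}
Let $0<\ep<1$ and $0\leq u\leq1$, and let $D$ be an ideal. There is an $L$-local ideal $M$, with $L$ bounded in terms of $\ep$, such that
\[\rho_{D+M}(u)\leq\rho_D(u)+\ep\qquad\mbox{and}\qquad\int_0^uq_M\leq\int_0^uq_D+\ep .\]
\end{lem}

\begin{pf}
Put $\delta=\ep/5$ and $\lambda=\ep\delta$. Apply Lemma~\ref{one} with $t=j\delta$ for each integer $1\leq j\leq u/\delta-3$, and let $M$ be the sum of the resulting ideals. There are at most $1/\delta$ of them and costs are subadditive, which gives the first inequality. For each such $j$ and $v\in[(j+2)\delta,(j+3)\delta]$, we have
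\[q_M(v)\leq q_D(j\delta)+\delta\leq q_D(v-3\delta)+\delta .\]
These intervals cover $[0,u]$ up to a set of measure at most $4\delta$. Integration gives the second inequality.
\end{pf}

For any two codes $C$ and $B$, we clearly have
\begin{equation}\label{upper}
r_C(u)\leq\frac{\dim C-\dim(C\cap B)}{n}+r_B(u).
\end{equation}
The choices $B=0$ and $B=\bF^G$ give the two bounds that an MDS code attains asymptotically. We can now show that (\ref{upper}) is nearly an equality for some code $B$ with local parity checks.

\begin{teor}[Local obstruction theorem]\label{main}
For every $0<\ep<1$ there is an $L$ with the following property. For every finite abelian group $G$, every field $\bF$, every abelian code $C\subseteq\bF^G$ and every $u\in[0,1]$, there is an abelian code $B$ with $L$-local dual such that
\[r_C(u)\geq\frac{\dim C-\dim(C\cap B)}{n}+r_B(u)-\ep .\]
\end{teor}

\begin{pf}
Let $D=C^\perp$, $\ep'=\ep^2/10$ and $M_0=0$. Given $M_i$, apply Lemma~\ref{int} with parameter $\ep'$ to $D+M_i$, and add the resulting ideal to $M_i$ to obtain $M_{i+1}$. There is an $i\leq4/\ep$ with $\dim M_{i+1}-\dim M_i\leq\ep n/4$. Put $M=M_i$, which is $L$-local for a bounded $L$. We have $\rho_{D+M}(u)\leq\rho_D(u)+i\ep'$ and
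\begin{align*}
\rho_{D+M}(u)-\rho_{D+M}(0)=\int_0^uq_{D+M}&\geq\int_0^uq_{M_{i+1}}-\ep'\\
&=\rho_{M_{i+1}}(u)-\rho_{M_{i+1}}(0)-\ep'\ \geq\ \rho_M(u)-\rho_M(0)-\ep/4-\ep' .
\end{align*}
Since $(i+1)\ep'\leq\ep/2$, it follows that
\[\rho_D(u)-\rho_D(0)\geq(\rho_{D+M}(0)-\rho_D(0))+(\rho_M(u)-\rho_M(0))-\ep .\]
This is the required inequality for $B=M^\perp$.
\end{pf}

\section{\label{for}A rank formula in terms of the zeros}

From now on, the characteristic of $\bF$ does not divide $n$. Extending the field changes no ranks, so we may assume that the character group $\Gh$ takes its values in $\bF$. We write this group multiplicatively. Every abelian code is then the span $C(\cN)$ of a set $\cN\subseteq\Gh$, the set of its {\em nonzeros}. We write $r_{\cN}$ for $r_{C(\cN)}$. Thus $n\,r_{\cN}(u)$ is the expected rank of the matrix $(\chi(x))_{\chi\in\cN,\,x\in Z_u}$. One column changes the rank by at most $1$, so by the bounded differences inequality the rank is within $\ep n$ of its mean except with probability $2e^{-2\ep^2n}$.

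The following lemma is the shifting argument of \cite{lw,fhx}, applied to a space of parity checks.

\begin{lem}\label{shift}
If the dual of $C(\cY)$ is $L$-local, then $\Gh\setminus\cY$ is $(L+1)$-stable.
\end{lem}

\begin{pf}
Let the dual be generated by a subspace $W\subseteq\bF^K$ with $|K|\leq L$. Then $\chi\in\cY$ if and only if $\sum_xw(x)\chi(x)=0$ for all $w\in W$. Suppose that $\alpha_i\beta_j\notin\cY$ exactly when $i\leq j$, for $1\leq i,j\leq k$. For each $i$ there is a $w\in W$ such that $w\alpha_i$ is not orthogonal to $\beta_i$, while it is orthogonal to $\beta_1,\ldots,\beta_{i-1}$. Hence the restrictions of $\beta_1,\ldots,\beta_k$ to $K$ are linearly independent, and $k\leq L$.
\end{pf}

For a subgroup $H$ of $G$ and a set $T\subseteq\Hh$, define
\[\Phi_{\cN}(H,T,u)=\frac{|\{\chi\in\cN\mid\chi|_H\notin T\}|}{n}+r_T(u),\]
where $r_T$ refers to the code $C(T)$ of length $|H|$.

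\begin{teor}[The rank formula]\label{formula}
For every $0<\ep<1$ there is an $L$ such that, for all $G$, $\bF$, $\cN\subseteq\Gh$ and $u\in[0,1]$,
\[\min_{|H|\leq L,\ T\subseteq\Hh}\Phi_{\cN}(H,T,u)-\ep\ \leq\ r_{\cN}(u)\ \leq\ \min_{H,\ T\subseteq\Hh}\Phi_{\cN}(H,T,u).\]
\end{teor}

\begin{pf}
For $B=C(\cY)$, the right-hand side of (\ref{upper}) equals
\[\Psi(\cY)=|\cN\setminus\cY|/n+r_{\cY}(u).\]
Suppose that $\cY=\{\chi\mid\chi|_H\in T\}$. Then $C(\cY)$ is the direct sum of $n/|H|$ copies of $C(T)$, one on each coset of $H$. So $r_{\cY}=r_T$ and $\Psi(\cY)=\Phi_{\cN}(H,T,u)$. This proves the upper bound.

For the lower bound, Theorem~\ref{main} gives a set $\cY$ with $r_{\cN}(u)\geq\Psi(\cY)-\ep/2$ such that the dual of $C(\cY)$ is local with a bounded parameter. By Lemma~\ref{shift} and Theorem~\ref{stable}, the set $\cY$ differs in at most $\ep n/2$ elements from a union $\cY_0$ of cosets of a subgroup of bounded index in $\Gh$. That subgroup is the annihilator of a subgroup $H\leq G$ of bounded order. Hence $\cY_0=\{\chi\mid\chi|_H\in T\}$ for some $T\subseteq\Hh$. Adding or removing one character changes $\Psi$ by at most $1/n$, so $\Psi(\cY)\geq\Phi_{\cN}(H,T,u)-\ep/2$.
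\end{pf}

Since capacity is achieved exactly when $r_{\cN_i}(R)\rightarrow R$, and $r_{\cN_i}(R)$ never exceeds the rate, we have the following consequence.

\begin{cor}[Abelian codes that achieve capacity]\label{cap}
Let $C(\cN_i)$ be abelian codes with lengths tending to infinity and rates tending to $R\in(0,1)$. The groups and the fields may vary with $i$. These codes achieve capacity if and only if, for every $L$,
\[\liminf_{i\rightarrow\infty}\ \min_{|H|\leq L,\ T\subseteq\Hh}\Phi_{\cN_i}(H,T,R)\geq R .\]
\end{cor}

Call $\cN$ {\em $(L,\gamma)$-balanced\/} if
\[|\{\chi\in\cN\mid\chi|_H\in T\}|\leq|\cN||T|/|H|+\gamma n\]
for all subgroups $H$ of order at most $L$ and all $T\subseteq\Hh$. If every prime divisor of $n$ exceeds $L$, then every set is $(L,0)$-balanced.

\begin{cor}\label{bal}
For every $0<\gamma<1$ there is an $L$ such that every $(L,\gamma)$-balanced set $\cN$ satisfies
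\[r_{\cN}(u)\geq\min(u,|\cN|/n)-2\gamma\qquad\mbox{for all }u\in[0,1].\]
In particular, if the least prime divisor of the length tends to infinity, then all abelian codes with rates tending to $R\in(0,1)$ achieve capacity.
\end{cor}

\begin{pf}
Take $L$ from Theorem~\ref{formula} with $\ep=\gamma$, and put $\tau=|T|/|H|$. An information set of $C(T)$ has on average $u|T|$ elements in $Z_u$, so $r_T(u)\geq u\tau$. Hence $\Phi_{\cN}(H,T,u)\geq(1-\tau)|\cN|/n+\tau u-\gamma$.
\end{pf}

For a fixed field, the last statement of the corollary also follows by the method of \cite{kcp}. That method gives nothing when the field already contains the $n$-th roots of unity.

\section{\label{ex}Some examples}

\begin{exa}[Cyclic codes of length $3p$]\rm
Let $G=\bZ_3\times\bZ_p$, where the prime $p$ tends to infinity. Suppose that the three cosets of $\hat{\bZ}_p$ in $\Gh$ contain fractions of nonzeros tending to $\alpha_0,\alpha_1,\alpha_2$, and that $R=(\alpha_0+\alpha_1+\alpha_2)/3$ lies in $(0,1)$. The only nontrivial subgroup of bounded order is $\bZ_3$, and all minors of its character table are nonzero. Hence
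\[3r_T(u)=1-(1-u)^3\ \mbox{ if }|T|=1,\qquad 3r_T(u)=3u-u^3\ \mbox{ if }|T|=2.\]
By Corollary~\ref{cap}, the codes achieve capacity if and only if
\[R^3\leq\alpha_j\leq1-(1-R)^3\qquad(j=0,1,2).\]
This applies in particular to all binary cyclic codes of length $3p$.

Over a large field, take three nested intervals as nonzeros, with $(\alpha_0,\alpha_1,\alpha_2)=(0.1,0.5,0.9)$. By the BCH bound, the code and its dual both have minimum distance at least $(0.1-o(1))p$. But $\alpha_0<R^3$, so capacity is not achieved. Thus even linear distance and linear dual distance are not sufficient.
\end{exa}

\begin{exa}[Codes with many automorphisms]\rm
Suppose that $\cN$ is preserved by a group of automorphisms of $G$ whose orbits on $G\setminus\{0\}$ have size at least $k$. Identify $\Gh$ with the group of complex characters by choosing a primitive root of unity. The sum $\sum_{\chi\in\cN}\chi(x)$ is constant on each orbit. By Parseval's identity, its absolute value is at most $n/\sqrt k$ for $x\neq0$. Fourier inversion on $H$ now shows that $\cN$ is $(L,L/\sqrt k)$-balanced for every $L$. So the codes achieve capacity when $k\rightarrow\infty$. This recovers the symmetry criteria of \cite{kkm,kcp} in the case of such automorphisms.
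\end{exa}

\section{\label{unc}An additive uncertainty principle for random supports}

For $S\subseteq G$ and $\cN\subseteq\Gh$, put $V(S,\cN)=\bF^S\cap C(\cN)$. This is the space of functions with $\supp(f)\subseteq S$ and $\supp(\hat f)\subseteq\cN$. It is nonzero whenever $|S|+|\cN|>n$. Tao's theorem \cite{tao}, which is equivalent to Chebotar\"ev's theorem on minors, gives the converse for complex functions on a group of prime order. Meshulam \cite{mes} obtained a weaker inequality for composite orders.

The converse fails over finite fields \cite{ggi,bs}. Substitutes are known for very small supports \cite{qrs} and for large characteristic \cite{mr}. Evra, Kowalski and Lubotzky \cite{ekl} showed that even a weak form of it, for suitable primes, would give asymptotically good cyclic codes.

Random supports have been studied over the complex numbers by Cand\`es and Romberg \cite{cr}, by Tropp \cite{tro}, who treated small constant densities, and by Farrell \cite{far}, who found the limiting singular value distribution. Their arguments depend on the absolute value. We obtain the sharp threshold in every characteristic not dividing $n$.

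Corollary~\ref{bal} shows that $V(S,\cN)$ has dimension $o(n)$. To remove the remaining dimensions, we need the Donoho-Stark inequality for subspaces.

\begin{lem}\label{ds}
For all $S$ and $\cN$, we have $|S||\cN|\geq n\dim V(S,\cN)$.
\end{lem}

\begin{pf}
Let $I$ be an information set of $C(\cN)$. Every translate $I+g$ is one as well, so $\dim V(S,\cN)\leq|S\cap(I+g)|$. Now average over $g$.
\end{pf}

The next lemma is a two-sided version of the passage from bit to block erasures by means of support weights; compare \cite{psz}.

\begin{lem}\label{clock}
Let $d=\dim V(S,\cN)$ and $0<\ep<1$. Delete each element of $S$ and of $\cN$ independently with probability $\ep$, obtaining $S'$ and $\cN'$. Then $\Pr(V(S',\cN')\neq0)\leq\ep^{-1}\sqrt{d/n}$.
\end{lem}

\begin{pf}
Delete the elements at independent exponentially distributed times of mean $1$. Suppose that the current space has dimension $j\geq1$. Let $U$ be the union of the supports of its members, and $\cY$ the union of the supports of their Fourier transforms. The space stays the same until an element of $U$ or $\cY$ is deleted, and then its dimension drops by one. By Lemma~\ref{ds}, this happens at rate $|U|+|\cY|\geq2\sqrt{jn}$. So the expected time until the space is zero is at most
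\[\sum_{j=1}^d\frac1{2\sqrt{jn}}\leq\sqrt{d/n}.\]
The sets $S'$ and $\cN'$ are distributed as those remaining at time $-\ln(1-\ep)\geq\ep$. Markov's inequality completes the proof.
\end{pf}

\begin{teor}[Additive uncertainty for random supports]\label{up}
For every $0<\ep<1$ there are $L$ and $\gamma>0$ with the following property. Let $\cN\subseteq\Gh$ be $(L,\gamma)$-balanced; this is automatic if $n$ is a prime larger than $L$. Let $S\subseteq G$ be $u$-random, where $u+|\cN|/n\leq1-\ep$. Obtain $\cN'$ from $\cN$ by deleting each element independently with probability $\ep$. Then
\[\E\dim V(S,\cN)\leq\ep n\qquad\mbox{and}\qquad\Pr(V(S,\cN')\neq0)\leq\ep .\]
\end{teor}

\begin{pf}
Put $\gamma=\ep^4/2$, and take $L$ from Corollary~\ref{bal}. Let $u^+=u/(1-\ep)$. Then $u^+\leq1$ and $u^+=u+\ep u^+\leq1-|\cN|/n$. Let $S^+$ be $u^+$-random. Its complement is $(1-u^+)$-random, so
\[\E\dim V(S^+,\cN)=|\cN|-n\,r_{\cN}(1-u^+)\leq\ep^4n .\]
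We may obtain $S$ from $S^+$ by deleting each element with probability $\ep$. The first claim follows at once, and the second follows from Lemma~\ref{clock} and Jensen's inequality.
\end{pf}

\begin{cor}[Tao's inequality for almost all pairs]\label{pairs}
For every $0<\ep<1$ there is an $n_0$ such that the following holds for every abelian group $G$ of order $n\geq n_0$, over every field of characteristic not dividing $n$. Let $u+v\leq1-\ep$, and let $S\subseteq G$ and $\cN\subseteq\Gh$ be independent, $u$-random and $v$-random respectively. Then with probability at least $1-\ep$, no nonzero function $f$ has $\supp(f)\subseteq S$ and $\supp(\hat f)\subseteq\cN$.
\end{cor}

\begin{pf}
Take $L$ and $\gamma$ from Theorem~\ref{up} for the parameter $\ep/4$. Let $\cN^+$ be $v^+$-random, where $v^+=v/(1-\ep/4)\leq v+\ep/4$. There are at most $(2n)^L$ pairs $(H,T)$ with $|H|\leq L$. By Hoeffding's inequality, with probability tending to $1$ all the numbers $|\{\chi\in\cN^+\mid\chi|_H\in T\}|$ are within $\min(\gamma/2,\ep/4)n$ of their means $v^+n|T|/|H|$. In that case $\cN^+$ is $(L,\gamma)$-balanced and $u+|\cN^+|/n\leq1-\ep/2$. Deleting each element of $\cN^+$ with probability $\ep/4$ gives a $v$-random set. So the probability of failure is at most $\ep/4+o(1)$.
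\end{pf}

\begin{rem}\rm
The threshold $u+v=1$ is best possible, by counting dimensions. The random deletion in Theorem~\ref{up} cannot be omitted in general. Indeed, let $H$ be a subgroup of fixed order at least $1/\gamma$, and let $\cN$ be its annihilator. This set is $(L,\gamma)$-balanced. For fixed $u>0$ and large $n$, the set $S$ contains a coset of $H$ with high probability, and the indicator function of that coset lies in $V(S,\cN)$.
\end{rem}

\section{Conclusion}

We have determined the asymptotic behavior of abelian codes under random erasures. Over any field, the only obstructions to capacity come from local parity checks (Theorem~\ref{main}). When the characteristic does not divide the length, they come from subgroups of bounded order and can be read off from the zeros (Theorem~\ref{formula}). As a result, the additive uncertainty principle holds asymptotically for almost all pairs of supports (Corollary~\ref{pairs}).

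Our arguments concern random supports and give no bound on the minimum distance. In particular, the weak uncertainty principle of \cite{ekl} and the existence of good cyclic codes remain open. The bound on $L$ comes from an iteration and is very large. We do not know whether the random deletion in Theorem~\ref{up} can be omitted when $n$ is prime.

\end{document}
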